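# Exponential Spreading of Quantum Spinodal Decomposition in Multicomponent Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a localized disturbance demixes a homogeneous, immiscible mixture of Bose-Einstein condensates in two or three dimensions. In the linearized theory the disturbance spreads at a finite speed. We prove that the coupled non-linear Schrödinger equations behave differently. For a dense set of explicit, compactly supported disturbances, and for generic ones along a sequence of times, the demixed volume grows exponentially. The rate is at least a fraction of the fastest linear growth rate, and this fraction depends only on the smoothness of the disturbance. The cause is an unstable transverse wake left by fast atoms. The number of components, their masses and their densities are arbitrary.

PACS: 03.75.Kk; 03.75.Mn; 64.75.+g

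---

Mixtures of condensates [1] allow phase segregation to be followed in a system without friction. Chui and Ao [2] called this process quantum spinodal decomposition. They obtained the time $t_I$ and the length $l_I$ of its first stage from the fastest growing mode of the linearized equations (see also [3]). That analysis ends when the density modulation becomes large. Later work has addressed the coarsening of a mixture that has already broken into domains everywhere [4].

Here we ask how the decomposition spreads when it starts in one place. The accepted answer is a front of finite speed. This is the picture for classical spinodal decomposition [5,6]. It is a theorem, under spectral assumptions, for the integrable one-dimensional focusing Schrödinger equation [7], and it has been proposed as the general behavior of modulationally unstable media [8,9]. Such a front has been observed in an elongated immiscible $^{87}$Rb mixture [10]. The closest precedent for our mechanism is the work of Faye, Holzer and Scheel [11]. They showed that quadratic resonances in dissipative systems can raise the front speed to a larger, still finite, value.

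We show that in two and three dimensions a condensate mixture generically has no such front. The result concerns the full non-linear equations at arbitrarily late times, and $t_I$ still sets the time scale.

With $\hbar=1$, the wave functions of $n\ge2$ condensates in $\mathbb R^d$, $d=2,3$, obey

$$
i\partial_t\psi_j=-\frac{\Delta\psi_j}{2m_j}+\sum_lG_{jl}\,\delta\rho_l\,\psi_j,\qquad \delta\rho_l=|\psi_l|^2-\rho_l . \tag{1}
$$

The constants $\rho_j>0$ are the densities of the homogeneous mixture. The symmetric matrix $G$ has positive entries and at least one negative eigenvalue. For $n=2$ this is the condition $G_{12}^2>G_{11}G_{22}$ of Ref. [2]. We write $\psi_j=\sqrt{\rho_j}+u_j$ and call $f=u(0)$ the seed. The largest growth rate of the linearized equations is $\gamma=1/t_I$.

We measure segregation by a local contrast and a demixed volume,

$$
S=\sum_{j<l}\Big(\frac{|\psi_j|^2}{\rho_j}-\frac{|\psi_l|^2}{\rho_l}\Big)^2,\qquad V(t)=\int\min(1,S)\,dx, \tag{2}
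$$

and put $V^*(T)=\max_{0\le t\le T}V(t)$. A region contributes at most its own volume to $V$, so a front of finite speed gives $V=O(t^d)$. Fix any ball $\mathcal B$ centered at the origin, and let $X^s$ be the closure of $C_c^\infty(\mathcal B)$ in the Sobolev space $H^s$.

**Theorem.** *For each $s\ge2$ there is a number $c_s>0$, depending on $s$ alone, such that the following hold.*

*(a) For the linearized equations and any seed in $X^2$, $V(t)\le C(1+t)^d$.*

*(b) For Eq. (1), every seed in $H^2$ has a global solution, and $V(t)\le Ce^{Ct}$.*

*(c) For Eq. (1) and a dense set of seeds in $X^s$,*
$$V^*(T)\ge \exp(c_sT/t_I)\quad\text{for all large }T .$$

*(d) The seeds with $\limsup_{t\to\infty}V(t)e^{-c_st/2t_I}=\infty$ form a dense $G_\delta$ subset of $X^s$. For any given function $\varphi(t)=o(t)$, the seeds with $\limsup_{t\to\infty} V(t)e^{-\varphi(t)}=\infty$ form a dense $G_\delta$ subset of the Fréchet space $X^\infty=\bigcap_sX^s$.*

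Parts (c) and (d) are the main result. Part (a) shows that the effect is non-linear, and part (b) shows that exponential growth is the right order. The seeds in (c) are

$$
f=f_0+\beta\,g(x)\sum_{\nu\ge1}k_\nu^{-r}e^{ik_\nu x_1},\qquad k_\nu=2^{2^\nu},\quad r=\max(6,s+1). \tag{3}
$$

Here $f_0\in C_c^\infty(\mathcal B;\mathbb C^n)$ is arbitrary. The envelope $g\in C_c^\infty(\mathcal B)$ is any nonzero function supported in $|x|\le1/Q$. The number $Q$ and the vector $\beta\in\mathbb C^n$ are fixed below. Since $g$ may be arbitrarily small, these seeds are dense in $X^s$.

The following heuristic guides the proof. A packet of large wave number $k$ and amplitude $k^{-r}$ has almost no overlap with the unstable modes. Its density, however, drives the mode $\xi$ at the frequency $k\xi_1/m$, which vanishes for $\xi_1=0$. The packet therefore leaves a transversely modulated wake of amplitude $k^{-2r-1}$ along a track of length proportional to $k$. This wake saturates at $t\approx(2r+1)t_I\ln k$. The difficulty is that the region near the origin has long been strongly non-linear by then, and its radiation might cancel the wake. We prove that this is impossible unless $V$ is already large.

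*Linear Stage: Fastest Growth Mode and Finite Speed.* We identify $u\in\mathbb C^n$ with $(\operatorname{Re}u,\operatorname{Im}u)\in\mathbb R^{2n}$. Equation (1) becomes

$$
\partial_tu=Lu+N(u),\qquad L(\xi)=\begin{pmatrix}0&\varepsilon\\-\varepsilon-2A&0\end{pmatrix}, \tag{4}
$$

where $\varepsilon=\operatorname{diag}(|\xi|^2/2m_j)$, $A_{jl}=\sqrt{\rho_j}\,G_{jl}\sqrt{\rho_l}$, and $N=-iF$ with

$$
F_j(u)=\sum_lG_{jl}\Big[\sqrt{\rho_j}\,|u_l|^2+u_j\big(2\sqrt{\rho_l}\operatorname{Re}u_l+|u_l|^2\big)\Big]. \tag{5}
$$

The squared eigenvalues of $L(\xi)$ are the eigenvalues of the symmetric matrix $-\varepsilon^{1/2}(\varepsilon+2A)\varepsilon^{1/2}$. Since $A$ has a negative eigenvalue, $\gamma>0$, and it is attained at some $|\xi|>0$. For two species of equal mass, $-\gamma$ is the lowest eigenvalue of $A$, and the maximum lies at $|\xi|^2=l_I^{-2}=2m\gamma$. These are the scales of Ref. [2].

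Fix $Q\ge1$ such that $\varepsilon\ge4\|A\|$ for $|\xi|\ge Q$. The form $\operatorname{diag}(\varepsilon+2A,\varepsilon)$ is conserved by $e^{tL(\xi)}$, and it is comparable to $|\xi|^2$ in that range. For $|\xi|\le Q$ we put $L(\xi)$ in unitarily equivalent triangular form. This gives, for $t\ge0$,

$$
\|e^{tL(\xi)}\|\le C\quad(|\xi|\ge Q),\qquad \|e^{tL(\xi)}\|\le C(1+t)^{2n}e^{\gamma t}\quad(|\xi|\le Q). \tag{6}
$$

We denote the Fourier projections on these two ranges by $\chi_>$ and $\chi_<$.

To locate waves in space we use a low-pass filter with an entire symbol,

$$
\Pi(\xi)=(\pi\sigma^2)^{-d/2}\int_{|\xi'|\le K}e^{-(\xi-\xi')^2/\sigma^2}d\xi' . \tag{7}
$$

For real $\xi$ we have $0\le\Pi\le1$. Both $\Pi$ outside the ball $|\xi|\le K$ and $1-\Pi$ inside it are at most $C\exp[-(|\xi|-K)^2/2\sigma^2]$. Moreover $|\Pi(\xi+i\zeta)|\le e^{|\zeta|^2/\sigma^2}\Pi(\xi)$.

For $|\zeta|\le1$, the matrix $L(\xi+i\zeta)$ differs from a real antisymmetric matrix by $O(1+|\xi||\zeta|)$. Hence $\|e^{tL(\xi+i\zeta)}\|\le e^{Ct(1+|\xi||\zeta|)}$. Shifting the Fourier contour and maximizing over $\xi$, we find

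$$
\big\|e^{\zeta\cdot x}\,\Pi e^{tL}\,e^{-\zeta\cdot x}\big\|_{L^2\to L^2}\le C\exp\!\Big[\frac{|\zeta|^2}{\sigma^2}+Ct(1+K|\zeta|)+C(t\sigma|\zeta|)^2\Big]. \tag{8}
$$

Part (a), which is the familiar linear result [5], now follows. For $t\ge1$ take $K=2Q$ and $\sigma^2=Q^2/4\gamma t$. Then $1-\Pi\le Ce^{-2\gamma t}$ for $|\xi|\le Q$, so $(1-\Pi)e^{tL}f$ is bounded in $L^2$ by Eq. (6). Next apply Eq. (8) with $\zeta$ equal to plus or minus each coordinate unit vector. It shows that $\Pi e^{tL}f$ is bounded in $L^2$ outside a cube of side $Ct$. Finally,

$$
\min(1,S)\le C|u|^2, \tag{9}
$$

which gives (a).

*Non-linear Stage: Control by the Demixed Volume.* Equation (4) is locally well posed in the algebra $H^2$, and it preserves higher regularity [12]. It conserves the energy

$$
E=\sum_j\frac{\|\nabla u_j\|_2^2}{2m_j}+\frac12\int\delta\rho\cdot G\,\delta\rho\,dx .
$$

At every point,

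$$
\delta\rho\cdot G\,\delta\rho+C\min(1,S)\ge C^{-1}|\delta\rho|^2 .
$$

For large $|\delta\rho|$ this holds because the densities are nonnegative and $G$ has positive entries. For bounded $|\delta\rho|$, $\min(1,S)$ is comparable to $S$. The latter is a nonnegative quadratic form in $\delta\rho$ whose kernel is the line through $(\rho_1,\dots,\rho_n)$. Since $G$ is positive on that line, $G+CS$ is positive definite for large $C$.

It follows that $\|\nabla u\|_2^2+\|\delta\rho\|_2^2\le C(1+V(t))$, where constants may now depend on the seed. The potential in Eq. (1) is real, so $\frac{d}{dt}\|u\|_2\le C\|\delta\rho\|_2$. Therefore

$$
\sup_{t\le T}\|u(t)\|_{H^1}\le C(1+T)\big(1+V^*(T)\big)^{1/2}. \tag{10}
$$

The same inequalities, Eq. (9) and Gronwall's lemma give $\|u\|_{H^1}\le Ce^{Ct}$ and $V\le Ce^{Ct}$.

We need higher norms to grow only polynomially with the $H^1$ norm. Following an idea of Bourgain and Staffilani [13], we obtain this from a gain of derivatives in the non-linear term.

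**Lemma 1.** *Let $s\ge1$ and $\theta=1/40$. Let $u\in C(I;H^2\cap H^s)$ solve Eq. (4) on an interval $I$ of length at most one. Put $B=1+\sup_I\|u\|_{H^1}$ and $Y=\sup_I\|u\|_{H^s}$. Then, with an absolute exponent $\mu$,*

$$
\int_I\|N(u)\|_{H^{s+\theta}}\,dt\le CB^\mu\,Y. \tag{11}
$$

*Proof.* In this proof $\lesssim$ allows a constant times a fixed power of $B$. The operators $P_\lambda$, $\lambda=1,2,4,\dots$, are inhomogeneous Littlewood-Paley projections. Each component of $u$ solves a free Schrödinger equation with the source $2A\operatorname{Re}u+F(u)$. The $H^s$ norm of this source is at most $C(1+\|u\|_\infty)^2\|u\|_{H^s}$.

We use the Strichartz estimate for the admissible pair $(8/d,4)$ [12] and the embedding $W^{1,4}\subset L^\infty$. On a subinterval of length $\tau$, the norm $W=\|u\|_{L^{8/d}_tW^{1,4}_x}$ satisfies $W\le CB(1+\tau^{1/4}W^2)$. By continuity in $\tau$, we have $W\le CB$ when $\tau$ is a small multiple of $B^{-8}$. Adding the subintervals and using Bernstein's inequality, we get on $I$

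$$
\|u\|_{L^2_tL^\infty_x}\lesssim1,\qquad \sum_{\lambda>M}\|P_\lambda u\|_{L^2_tL^\infty_x}\lesssim M^{-1/4}. \tag{12}
$$

In particular the source is $\lesssim Y$ in $L^1_tH^s$.

The local smoothing estimate [14] states that, for $\lambda\ge2$ and every unit cube $\square$,

$$
\|e^{it\Delta/2m}P_\lambda\phi\|_{L^2(\mathbb R\times\square)}\le C\lambda^{-1/2}\|P_\lambda\phi\|_2 .
$$

Duhamel's formula and Minkowski's inequality then give $\sup_\square\|P_\lambda u\|_{L^2(I\times\square)}\lesssim\lambda^{-s-1/2}Y$.

Next, $\|\partial_tu\|_{H^{-1}}\lesssim1$, so $P_{\le M}u$ and its time derivative are $\lesssim M^3$ in $H^2$. Tile space by unit cubes. Using $H^2(\square)\subset L^\infty(\square)$ and integrating the time derivative, we obtain $\sum_\square\sup_{I\times\square}|P_{\le M}u|^2\lesssim M^6$. Hence

$$
\|(P_{\le M}u)(P_\lambda u)\|_{L^2_tL^2_x}\lesssim M^3\lambda^{-s-1/2}Y. \tag{13}
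$$

Now $N(u)$ is a sum of monomials of degree two and three. Expand each monomial according to its highest frequency $\lambda$. The term $\lambda=1$ is $\lesssim Y$. Every other term has Fourier support in $|\xi|\le C\lambda$. It has one factor $P_\lambda u$, and one or two further factors $P_{\le\lambda}u$ or $P_{\le\lambda/2}u$.

Split one of these further factors at the largest dyadic $M\le\lambda^{1/8}$. For its low part use Eq. (13). For its high part use Eq. (12) and $\|P_\lambda u\|_{L^\infty_tL^2_x}\le C\lambda^{-s}Y$. Put a third factor, if present, in $L^2_tL^\infty_x$. The term is then $\lesssim(\lambda^{-1/8}+\lambda^{-1/32})\lambda^{-s}Y$ in $L^1_tL^2_x$. Since $\theta<1/32$, the sum over $\lambda$ converges in $L^1_tH^{s+\theta}$. ∎

Let $T\ge1$ and $B=1+\sup_{[0,T]}\|u\|_{H^1}$. Duhamel's formula, Eq. (6) and Lemma 1 give

$$
\sup_{t\le T}\|\chi_>(u-e^{tL}f)\|_{H^{s+\theta}}\le CTB^\mu\sup_{t\le T}\|u\|_{H^s}. \tag{14}
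$$

The part $\chi_<u$ is at most $CB$ in every Sobolev norm. Starting from $s=1$ and proceeding in steps of at most $\theta$, we conclude that for $f\in H^2\cap H^s$

$$
\sup_{t\le T}\|u\|_{H^s}\le C(TB)^{\mu_s}, \tag{15}
$$

where $\mu_s$ depends only on $s$. The case $s=2$ gives global existence and completes (b).

*Non-linear Stage: Coupling of a Fast Packet to the Unstable Modes.* For $u=e^{i\phi}b$, the quadratic part of $F$ is $F^0(b)+e^{2i\phi}F^2(b)$, where

$$
F^0_j(b)=\sum_lG_{jl}\big(\sqrt{\rho_j}\,|b_l|^2+\sqrt{\rho_l}\,b_j\bar b_l\big),\qquad F^2_j(b)=\sum_lG_{jl}\sqrt{\rho_l}\,b_jb_l . \tag{16}
$$

We must check that $F^0$ does drive the fast growing modes.

**Lemma 2.** *Let $0<\gamma_1<\gamma$. There are an open interval $\mathcal I\subset(0,Q)$ and smooth functions $\Gamma(q)>\gamma_1$ and $w(q)\in\mathbb R^{2n}$ on it, with $w^TL=\Gamma w^T$ at $|\xi|=q$, and there is a vector $\beta\in\mathbb C^n$, such that:*

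1. *the nonzero entries of $\beta$ belong to species of one common mass $m$;*
2. *$\Theta_\beta(q)=w(q)\cdot\big(-iF^0(\beta)\big)$ has no zero in $\mathcal I$.*

*Proof.* The eigenvalues and eigenvectors of a symmetric matrix depending analytically on one real parameter can be chosen analytic [15]. Near a wave number of fastest growth we therefore have smooth $\Gamma>\gamma_1$ and $0\ne y\in\mathbb R^n$ with

$$
(\varepsilon+\Gamma^2\varepsilon^{-1}+2A)\,y=0 .
$$

The vector $w=(\Gamma\varepsilon^{-1}y,\,y)$ is a left eigenvector of $L$, and

$$
\Theta_\beta=\sum_jy_j\Big(\frac{\Gamma}{\varepsilon_j}\operatorname{Im}F_j^0(\beta)-\operatorname{Re}F^0_j(\beta)\Big).
$$

Since $y\cdot Ay<0$ and $A$ has positive entries, there are indices with $y_jy_l<0$ on a subinterval. Let $e_j$ denote the basis vectors of $\mathbb C^n$.

If $m_j=m_l$, Eq. (16) gives

$$
\Theta_{e_j+ie_l}-\Theta_{e_j-ie_l}=\frac{2\Gamma G_{jl}}{\varepsilon_j}\big(\sqrt{\rho_j}\,y_l-\sqrt{\rho_l}\,y_j\big)\ne0,
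$$

so one of these two vectors has $\Theta_\beta\neq0$ at a given $q$.

If $m_j\ne m_l$, we use

$$
\Theta_{e_j}=-\frac{(Ay)_j+A_{jj}y_j}{\sqrt{\rho_j}}=\frac{y_j}{2\sqrt{\rho_j}}\Big(\varepsilon_j+\frac{\Gamma^2}{\varepsilon_j}-2A_{jj}\Big).
$$

Both $\Theta_{e_j}$ and $\Theta_{e_l}$ vanish only if $2A_{jj}\varepsilon_j-\varepsilon_j^2=2A_{ll}\varepsilon_l-\varepsilon_l^2$. This holds for at most one $q>0$.

In either case we find $q$ and $\beta$ with $\Theta_\beta(q)\ne0$, and we take $\mathcal I$ to be a small interval around $q$. ∎

*Non-linear Stage: Growth of the Wake.* We now prove (c). The argument works for any $r\ge6$ in Eq. (3). For $k=k_\nu$ set

$$
\kappa=\frac\theta4,\qquad T=(2r+1)\,t_I\ln k,\qquad t_1=\Big(2r+\frac\kappa2\Big)t_I\ln k,\qquad K=k^{1-\kappa/2r}.
$$

We use the filter (7) with this $K$ and $\sigma=1$. We fix $\beta$ by Lemma 2 with $\gamma_1=\gamma[1-\kappa/(16r+8)]$, so that

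$$
e^{(\gamma-\gamma_1)t}\le k^{\kappa/8}\qquad(t\le T). \tag{17}
$$

Suppose that, for some $a>0$ and infinitely many $\nu$,

$$
V^*(T)\le k^a . \tag{18}
$$

We shall reach a contradiction when $a$ is smaller than a number depending only on $r$.

Write $X\lessapprox Y$ if $X\le k^{Ca}Y$ for all large $k$ satisfying Eq. (18), with $C$ depending only on $r$. This notation absorbs constants and powers of $\ln k$, and hence powers of $t\le T$. The symbol $O(k^{-\infty})$ means smaller than every negative power of $k$.

The seed lies in $H^{r-2\kappa}$. Equations (10), (14) and (15) give, for $t\le T$,

$$
\|u\|_{H^{r-2\kappa}}\lessapprox1,\qquad \|\chi_>(u-e^{tL}f)\|_{H^{r+2\kappa}}\lessapprox1 . \tag{19}
$$

In particular $\|u\|_\infty\lessapprox1$ and $\|N(u)\|_1\lessapprox1$.

**Step 1. The high frequencies form a single packet.** Let $h=(1-\Pi)u$. Let $A'$ be the block of $A$ belonging to the species of mass $m$, extended by zeros. With $\hat x$ the unit vector along $x_1$, define

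$$
p=k^{-r}e^{i\phi}\,b(t,x-kt\hat x/m),\qquad \phi=kx_1-\frac{k^2t}{2m},\qquad b(t)=e^{it\Delta/2m}e^{-itA'}\beta g .
$$

All Sobolev norms of $b$ and $\partial_tb$ are bounded uniformly in $t$. We claim that

$$
\|h-p\|_2\lessapprox k^{-r-\kappa},\qquad \|h\|_2\lessapprox k^{-r},\qquad \|h\|_{H^2}\lessapprox k^{-r+5/2}. \tag{20}
$$

The last bound follows from Eq. (19), since $K^{2+2\kappa-r}\le k^{-r+5/2}$. The second follows from the first. For the first, write

$$
h=(1-\Pi)\chi_<u+(1-\Pi)\chi_>(u-e^{tL}f)+\chi_>e^{tL}(1-\Pi)f .
$$

The first term is $O(k^{-\infty})$ in $L^2$. The second is $\lessapprox K^{-r-2\kappa}\le k^{-r-\kappa}$ by Eq. (19). In Eq. (3), the earlier packets have wave numbers at most $k^{1/2}\ll K$, and the later ones have total norm $O(k^{-2r})$. Hence $(1-\Pi)f=p(0)+O(k^{-2r})$ in $L^2$.

It remains to compare $\chi_>e^{tL}p(0)$ with $p(t)$. The linearized equation is $i\partial_tu=\varepsilon u+A(u+\bar u)$, whereas $i\partial_tp=\varepsilon p+A'p$. The missing terms are not resonant, and we remove them with the corrector

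$$
\tilde p_l=\frac2{k^2}\left[\frac{((A-A')p)_l}{m^{-1}-m_l^{-1}}-\frac{(A\bar p)_l}{m^{-1}+m_l^{-1}}\right].
$$

The first fraction is omitted when $m_l=m$, because its numerator then vanishes. Substitution shows that $p+\tilde p$ solves the linearized equation with an error $O(k^{-r-1})$ in $L^2$, uniformly in $t$. Also $\tilde p$ and $\chi_<p$ are $O(k^{-r-1})$ in $L^2$. By Eq. (6), $\|\chi_>e^{tL}p(0)-p(t)\|_2\le C(1+t)k^{-r-1}$. This proves Eq. (20).

Put $R=-iF^0(b)$, and let $\tilde R=-ie^{2i\phi}F^2(b)$ with $b$ evaluated at $(t,x-kt\hat x/m)$. Equation (20) and Hölder's inequality give

$$
N(h)=k^{-2r}\big[R(t,x-kt\hat x/m)+\tilde R\big]+\mathcal E,\qquad \|\mathcal E\|_1\lessapprox k^{-2r-\kappa}. \tag{21}
$$

The functions $R$, $\partial_tR$, $F^2(b)$ and $\nabla F^2(b)$ are bounded in $L^1$ uniformly in $t$. For any $\mathbb C^{2n}$-valued function $\Psi$, one integration by parts in $x_1$ gives

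$$
\Big|\int\Psi\cdot\tilde R\,dx\Big|\le Ck^{-1}\big(\|\Psi\|_\infty+\|\nabla\Psi\|_\infty\big). \tag{22}
$$

**Step 2. The field driven by the packet stays small until $t_1$.** Regard $h$ as given, and let $v$ solve

$$
v(t)=\int_0^t\Pi e^{(t-\tau)L}N(h+v)(\tau)\,d\tau . \tag{23}
$$

This equation has a local solution in $H^2$. We claim that it extends to $[0,t_1]$, with

$$
\|v(t)\|_{H^2}\le Z(t):=k^{-r-1/2}+k^{-2r-3\kappa/4}e^{\gamma t}. \tag{24}
$$

On this interval $Z$ is increasing, $Z\le2k^{-\kappa/4}$, and $(k^{-r}+Z)Z\le Ck^{-2r-\kappa}e^{\gamma t}$.

Assume Eq. (24) up to time $t$. Then $h$ and $v$ are bounded in $L^\infty$, so $\|N(h+v)-N(h)\|_1\le C(\|h\|_2+\|v\|_2)\|v\|_2$. With Eq. (21) this gives

$$
N(h+v)=k^{-2r}\big[R(t,x-kt\hat x/m)+\tilde R\big]+\mathcal E',\qquad \|\mathcal E'\|_1\lessapprox k^{-2r-\kappa}e^{\gamma t}. \tag{25}
$$

For $|\xi|\le Q$, the term $R$ contributes to $\hat v(t,\xi)$ the amount

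$$
k^{-2r}\,\Pi(\xi)\int_0^te^{(t-\tau)L(\xi)}e^{-ik\xi_1\tau/m}\hat R(\tau,\xi)\,d\tau .
$$

We estimate this integral both directly and after one integration by parts in $\tau$. The other terms are bounded by Eqs. (22) and (25). Using Eq. (6), we find

$$
|\hat v(t,\xi)|\lessapprox k^{-2r}e^{\gamma t}\Big[\min\Big(1,\frac1{k|\xi_1|}\Big)+k^{-\kappa}\Big].
$$

The minimum has $L^2$ norm $O(k^{-1/2})$ on $|\xi|\le Q$. Therefore

$$
\|\chi_<v\|_{H^2}\lessapprox k^{-2r-\kappa}e^{\gamma t}\le k^{-\kappa/4}Z(t).
$$

The modes with $|\xi|>Q$ are not amplified. Since $H^2$ is an algebra and $r\ge6$,

$$
\|\chi_>v\|_{H^2}\lessapprox k^{-2r+5}+Z(t)^2\lessapprox k^{-\kappa/4}Z(t).
$$

For small $a$ these bounds improve Eq. (24) to $\|v\|_{H^2}\le Z/2$. By continuity, Eqs. (24) and (25) hold on all of $[0,t_1]$.

**Step 3. Far from the origin, $u$ equals $h+v$ up to a negligible error.** The difference $D=u-h-v=\Pi u-v$ satisfies

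$$
D(t)=\Pi e^{tL}f+\int_0^t\Pi e^{(t-\tau)L}\,J(\tau)D(\tau)\,d\tau .
$$

Here $N(u)-N(h+v)=JD$, and $J$ is a matrix function with $\|J\|_\infty\lessapprox1$. For $\zeta=\hat x/K$ and $t\le T$, the right side of Eq. (8) is at most $Ce^{Ct}$.

Since $f$ has compact support, the iteration series of this linear integral equation converges both in $L^2$ and with the weight $e^{x_1/K}$. It yields

$$
\|e^{x_1/K}D(t)\|_2\le C\exp\big[C(1+\|J\|_\infty)t\big]\le\exp(k^{Ca}).
$$

Now $k/K=k^{\kappa/2r}$. If $Ca<\kappa/2r$, then for every fixed $z_0>0$

$$
\|N(u)-N(h+v)\|_{L^2(x_1\ge z_0k/2)}=O(k^{-\infty})\qquad(t\le t_1). \tag{26}
$$

**Step 4. The wake cannot be cancelled.** Choose a smooth, compactly supported function $\omega(\xi)\ge0$, with support in $\{|\xi|\in\mathcal I\}$, that is positive at some point with $\xi_1=0$. This is where $d\ge2$ is used. Define

$$
\mathcal K(t,x)=\int e^{-i\xi\cdot x}e^{-\Gamma(|\xi|)t}\,w(|\xi|)\,\omega(\xi)\,d\xi,\qquad \Phi(t,x)=\int_{z_0k}^{2z_0k}\mathcal K(t,x-z\hat x)\,dz .
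$$

The constant $z_0>0$ is chosen below, independently of $k$.

For every $j$, both $|\mathcal K|$ and $|\nabla\mathcal K|$ are at most $C_j(1+t)^je^{-\gamma_1t}(1+|x|)^{-j}$. Thus, for $t\le T$,

$$
\|\Phi\|_\infty+\|\nabla\Phi\|_\infty\lessapprox e^{-\gamma_1t},\qquad \|\Phi\|_2\lessapprox k^{1/2}e^{-\gamma_1t},
$$

and $\Phi=O(k^{-\infty})$ uniformly on $x_1\le z_0k/2$.

Because $w^TL=\Gamma w^T$, the linear terms cancel in the time derivative of $\int\Phi\cdot u\,dx$. We obtain the exact identity

$$
\int\Phi(T)\cdot u(T)\,dx-\int\Phi(0)\cdot f\,dx=\int_0^T\!\!\int\Phi\cdot N(u)\,dx\,dt . \tag{27}
$$

We estimate its terms using Eq. (17).

- The term containing $f$ is $O(k^{-\infty})$, because $f$ has compact support.
- The term containing $u(T)$ is $\lessapprox k^{1/2}e^{-\gamma_1T}\le k^{-2r-1/2+\kappa/8}$.
- The times $t_1\le t\le T$ contribute $\lessapprox e^{-\gamma_1t_1}\le k^{-2r-3\kappa/8}$, since $\|N(u)\|_1\lessapprox1$.
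- For $t\le t_1$, replacing $N(u)$ by $N(h+v)$ costs $O(k^{-\infty})$. On $x_1\ge z_0k/2$ this follows from Eq. (26). On the other half-space it follows from the smallness of $\Phi$.
- In Eq. (25), $\mathcal E'$ contributes $\lessapprox k^{-2r-7\kappa/8}$, and $k^{-2r}\tilde R$ contributes $\lessapprox k^{-2r-1}$ by Eq. (22).

Only the term $k^{-2r}R$ remains. Equation (27) therefore forces

$$
\mathcal M_k:=\int_0^{t_1}\!\!\int\Phi(t,x)\cdot R(t,x-kt\hat x/m)\,dx\,dt,\qquad |\mathcal M_k|\lessapprox k^{-3\kappa/8}. \tag{28}
$$

For small $a$ this means $\mathcal M_k\to0$.

On the other hand, $\mathcal M_k$ is explicit. With $H(t,z)=\int\mathcal K(t,x+z\hat x)\cdot R(t,x)\,dx$, which does not depend on $k$,

$$
\mathcal M_k=\int_0^{t_1}dt\int_{k(t/m-2z_0)}^{k(t/m-z_0)}H(t,z)\,dz .
$$

We have $\int|H(t,z)|\,dz\le C(1+t)^2e^{-\gamma_1t}$. Dominated convergence gives

$$
\mathcal M_k\to\int_{mz_0}^{2mz_0}H_0(t)\,dt,\qquad H_0(t)=\int_{\mathbb R}H(t,z)\,dz .
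$$

The function $H_0$ is continuous. Since $R(0,x)=|g(x)|^2\,(-iF^0(\beta))$,

$$
H_0(0)=2\pi\int_{\xi_1=0}\omega(\xi)\,\Theta_\beta(|\xi|)\,\widehat{|g|^2}(\xi)\,d^{d-1}\xi .
$$

By Lemma 2, $\Theta_\beta$ has one sign on $\mathcal I$. The real part of $\widehat{|g|^2}(\xi)$ is positive there, because $|\xi\cdot x|\le1$ on the support of $g$. Hence $\operatorname{Re}H_0(0)\ne0$.

We fix $z_0$ so small that $\operatorname{Re}H_0$ has no zero on $[0,2mz_0]$. Then $\mathcal M_k$ has a nonzero limit, which contradicts Eq. (28).

**Step 5. Conclusion.** All restrictions on $a$ depended only on $r$. For one such $a$ we have shown that $V^*(T_\nu)>k_\nu^a$ for all large $\nu$, where $T_\nu=(2r+1)t_I\ln k_\nu$. Since $T_{\nu+1}=2T_\nu$ and $V^*$ is nondecreasing, (c) holds with

$$
c_s=\frac{a}{4r+2}.
$$

Part (d) follows by a category argument, of the kind used for the growth of Sobolev norms in Ref. [16]. For fixed $t$, $V(t)$ depends continuously on the seed in $H^2$. So, for each integer $j\ge1$, the set

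$$
O_j=\{f:\ V(t)>j\,e^{\varphi(t)}\text{ for some }t>j\}
$$

is open. For $\varphi=c_st/2t_I$ it contains the seeds (3), so it is dense in $X^s$.

For $\varphi=o(t)$ it contains these seeds for every $r\ge6$. Being open in $H^2$, it also contains their sufficiently long partial sums, which are smooth. Taking $r$ large and $g$ small shows that $O_j$ is dense in $X^\infty$.

Baire's theorem applied to $\bigcap_jO_j$ completes the proof. ∎

*Physical Picture: Scales and Experiments.* At any time when $V(t)\ge e^{c_st/t_I}$, at least half of $V$ lies at distances larger than a constant times $e^{c_st/(d\,t_I)}$ from the seed. The solution therefore cannot consist of a region bounded by a front of finite speed and an exterior disturbance of polynomially bounded $L^2$ norm. By (d), this conclusion also holds for generic smooth seeds. The one-dimensional results [7,10] are not affected, since the wake needs a transverse direction wide enough to hold an unstable mode.

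The following numbers are order-of-magnitude estimates and are not part of the theorem. For the $^{87}$Rb values of Ref. [2], $l_I\approx1.5\,\mu$m and $t_I\approx6$ ms. The front formula of Ref. [10] gives a speed $4l_I/t_I\approx1\,\mu$m/ms. A narrow packet with $k\approx16\,\mu\mathrm m^{-1}$, the wave number of a two-photon Bragg kick, travels about $70\,\mu$m during $t_I$, while the front advances about $6\,\mu$m. In a wide, flat trap its wake should appear as a demixed streak, modulated across the direction of motion with wave number near $1/l_I$.

Finally, we state the limits of the result. It concerns the mean-field equations in an infinite system without noise. In a real gas, the trap size, spontaneous decomposition of the bulk and the range of the interaction will cut off the exponential law. The volume $V$ counts weak contrast by its square, so the theorem does not locate the outermost fully segregated domain. The constant $c_s$ is not optimized. The single-packet heuristic suggests that the seeds (3) reach a rate of at least $\gamma/(2r+1)$ along the times $T_\nu$, but we have not proved that value.
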